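\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\hO}{\widehat{\mathcal O}}

\begin{document}

\title{Gevrey indices of formal solutions of linear partial
differential equations in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Gevrey indices of the power series that are the only
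formal solution of a linear partial differential equation with integer
polynomial coefficients. They are exactly the upper limits
$s\in[1,\infty]$ of computable sequences of rational numbers. All of
them occur for one scalar operator in two variables, as the polynomial
right hand side varies. For the same operator, convergence of the
formal solution is undecidable, and in fact $\Sigma^0_2$--complete.
\end{abstract}

\section*{Introduction}

Finitely many polynomials $a_{ij}$ and $f$ in $\ZZ[x,y]$ define a
linear partial differential equation
$$Lu:=\sum_{i,j}a_{ij}(x,y)\,
\frac{\partial^{i+j}u}{\partial x^i\partial y^j}=f(x,y).$$
Suppose that it has exactly one solution $u$ in $\CC[[x,y]]$. How fast
can the coefficients of $u$ grow, and can one tell from $L$ and $f$
whether $u$ converges?

In one variable the first question has a classical answer. E.~Maillet
\cite{Maillet} proved that every formal solution of an algebraic
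differential equation is a Gevrey series. For a linear equation,
J.-P.~Ramis \cite{Ramis} proved that the Gevrey index is attained and
lies in a finite set of rational numbers depending only on the operator
(see \cite{Malgrange} for nonlinear equations). The analogous
finiteness and rationality hold for the slopes of a holonomic system
along a smooth hypersurface \cite{LM}. For a single partial
differential equation there are many theorems of Maillet type (see
e.g.\ \cite{GT}, \cite{LT}, \cite{CL}), each for equations of a
prescribed shape and usually under a non-resonance condition.

In this paper we answer both questions with no assumption on the shape
of $L$. The possible Gevrey indices are exactly the numbers
$s\in[1,\infty]$ that are upper limits of computable sequences of
rationals. They include $\sqrt2$, $\pi$ and numbers that are not
computable. One operator in two variables produces all of them, and for
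this operator no algorithm decides from $f$ whether $u$ converges, even
with an oracle for the halting problem (Theorem \ref{main} and
Corollary \ref{undecidable}). If $L$ may vary, the coefficients of $u$
can outgrow any given computable function (Theorem \ref{growth}). To
our knowledge neither question had been answered for this class of
equations.

The closest earlier results are due to J.~Denef and L.~Lipshitz. They
proved that the existence of a formal solution of a linear partial
differential equation is undecidable \cite{DL84}. They also proved that
one cannot decide whether a differentially algebraic series has radius
of convergence less than $1$ \cite{DL89}. The argument of \cite{DL84}
uses one independent variable for each unknown of a Diophantine
equation, so it does not reach two variables. We use instead the
Collatz-type maps by which J.H.~Conway \cite{Conway} simulates the
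register machines of M.~Minsky \cite{Minsky}. We link them to power
series by the substitutions $y=x^a$, as in the kernel method
\cite{BMP}. The main new step is to express all the resulting
conditions by one scalar equation, without adding variables or
solutions.

The paper is organized as follows. Section \ref{sec-gevrey} contains
the definitions and the restrictions that every equation obeys. In
Section \ref{sec-operator} we use the Euler operators $x\partial_x$ and
$y\partial_y$ to build an operator whose kernel is a prescribed space
of series supported near the axes. In Section \ref{sec-collatz} we
attach a differential equation to each terminating Collatz system. In
Section \ref{sec-indices} we state and prove the main theorems.

The termination of Collatz-type maps from every starting point is
studied in \cite{KS}. A description of the same kind as ours, for the
entropies of multidimensional shifts of finite type, is given in
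\cite{HM}.

\section{Gevrey series and computable numbers}\label{sec-gevrey}

We write $\NN=\{0,1,2,\ldots\}$. For $\alpha\in\ZZ^d$ we denote by
$|\alpha|$ the sum of its coordinates, and by $u_\alpha$ the
coefficient of exponent $\alpha$ in a series $u$. For
$u\in\CC[[x_1,\ldots,x_d]]$ we put
$$\|u\|_n=\max\bigl(1,\ \max_{|\alpha|\le n}|u_\alpha|\bigr).$$

\begin{definition}
The series $u$ is Gevrey of order $s\ge1$ if
$|u_\alpha|\le C^{|\alpha|+1}|\alpha|!^{\,s-1}$ for some $C$ and all
$\alpha$. Its Gevrey index $s(u)\in[1,\infty]$ is the infimum of these
orders, with $s(u)=\infty$ if there is none.
\end{definition}

Order $1$ means convergence. By Stirling's formula,
\begin{equation}\label{index}
s(u)=1+\limsup_{n\to\infty}\frac{\log\|u\|_n}{n\log n}.
\end{equation}

Let $\cS$ be the set of all $s\in[1,\infty]$ such that $s-1$ is the
upper limit of a computable sequence of nonnegative rationals. It
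contains $\infty$ and every computable real number $s\geq 1$. It also
contains the noncomputable number $1+\sum_{e\in K}2^{-e}$, where $K$ is
the halting set.

\begin{proposition}\label{necessary}
Let $u\in\QQ[[x_1,\ldots,x_d]]$ satisfy finitely many linear
differential equations $L_iu=f_i$, with coefficients and right hand
sides in $\QQ[x_1,\ldots,x_d]$. Assume that the common kernel of the
$L_i$ in $\CC[[x_1,\ldots,x_d]]$ has finite dimension. Then
$\alpha\mapsto u_\alpha$ is computable and $s(u)\in\cS$. If the common
kernel is zero, any formal solution has rational coefficients, and one
algorithm computes them from the equations.
\end{proposition}

\begin{proof}
Let $F$ be the complex vector space spanned by the coordinate forms
$u\mapsto u_\alpha$. Its dual is the space of formal series. The
equations amount to a computable list of conditions $\varphi(u)=c$,
where $\varphi\in F$ has rational coefficients and $c\in\QQ$. If the
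kernel is not zero, we add to the list the values of finitely many
coefficients of $u$, chosen so that the forms $\varphi$ have no common
zero other than $0$.

The forms $\varphi$ now span $F$. So each coordinate form is a finite
linear combination of them, with coefficients that can be taken in
$\QQ$. Exhaustive search finds such a combination, and hence finds
$u_\alpha$. Finally $s(u)\in\cS$ by (\ref{index}).
\end{proof}

There is an explicit bound when only finitely many degrees are
resonant. We will not need it later, but it shows that infinitely many
resonances are necessary for Theorem \ref{growth}.

\begin{remark}\label{nonresonant}\rm
Let $L=L_0+\cdots+L_h$ have coefficients in $\ZZ[x_1,\ldots,x_d]$,
where $L_i$ raises degrees by $\delta+i$. Assume that $L_0$ is
injective on forms of degree $n$ for all large $n$. If $Lu$ is a
polynomial, then $\log\|u\|_n=O(n^d\log n)$. Indeed, the homogeneous
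parts of $u$ satisfy $L_0u^{(n)}=-\sum_{i\ge1}L_iu^{(n-i)}$ for large
$n$. The matrix of $L_0$ has $O(n^{d-1})$ columns and integer entries
of size $n^{O(1)}$. Cramer's rule, applied to a nonzero maximal minor,
gives $\|u\|_n\le\exp(Cn^{d-1}\log n)\|u\|_{n-1}$.

For $d=2$ this bound is sharp. The operators $x\partial_y$ and
$y\partial_x$ are nilpotent in each degree, so
$L=(1-x\partial_y)(1-y\partial_x)-y$ is bijective on $\CC[[x,y]]$. Here
$L_0^{-1}=\sum_{i,j}(y\partial_x)^i(x\partial_y)^j$ has nonnegative
entries, and its diagonal entry at $y^n$ is at least $n!^2$. So the
solution of $Lu=1$ satisfies $u_{(0,n)}\ge\prod_{j\le n}j!^2$.
\end{remark}

\section{The operator associated with a space of boundary series}
\label{sec-operator}

From now on $d=2$. We write $\hO=\CC[[x,y]]$, $z^{(m,n)}=x^my^n$ and
$\theta=(x\partial_x,y\partial_y)$. For a polynomial $\lambda$ in two
variables we have $\lambda(\theta)z^\alpha=\lambda(\alpha)z^\alpha$.

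A {\em Laurent operator} is a finite sum of terms
$z^\gamma\lambda(\theta)$, where $\gamma\in\ZZ^2$ and $\lambda$ has
rational coefficients. These operators form a ring, which acts on all
formal sums $\sum_{\alpha\in\ZZ^2}g_\alpha z^\alpha$. A Laurent
operator that preserves $\QQ[x,y]$ is a differential operator with
polynomial coefficients. Indeed, each of its terms
$z^\gamma\lambda(\theta)$ preserves $\QQ[x,y]$. If $\gamma_1=-j<0$,
then $\lambda$ is divisible by
$\theta_1(\theta_1-1)\cdots(\theta_1-j+1)=x^j\partial_x^j$, and the
same holds for $y$.

Fix $k,l\ge1$ and polynomials $P,Q_1,\ldots,Q_l\in\QQ[x,y]$ with
$\deg_yP<k$ and $\deg_xQ_i<k$. Assume that there are integers
$\nu,\nu',\mu_i,\mu_i'$ in $[0,k)$ such that
\begin{equation}\label{marks}
[y^\nu]P=1,\quad [y^{\nu'}]P=x^k,\quad
[x^{\mu_i}]Q_j=\delta_{ij},\quad [x^{\mu'_i}]Q_j=\delta_{ij}\,y^k .
\end{equation}
Here $[y^\nu]P\in\QQ[x]$ is the coefficient of $y^\nu$ in $P$, and
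similarly for $x$. The associated space of {\em boundary series} is
$$\cG=P\,\CC[[x]]+\sum_{i=1}^lQ_i\,\CC[[y]]\subset\hO .$$

\begin{proposition}\label{kernel}
There are differential operators $R$ and $R'$, with coefficients in
$\ZZ[x,y]$, such that:
\begin{enumerate}
\item[i)] the kernel of $R$ on $\hO$ is $\cG$;
\item[ii)] $R'$ vanishes on $\cG$, and the induced map
$\hO/\cG\to\hO$ has kernel and cokernel of finite dimension.
\end{enumerate}
\end{proposition}

We call {\em generators} the Laurent polynomials $x^mP$ and $y^nQ_i$
with $m,n\in\ZZ$. A generator is {\em nonnegative} if $m\ge0$,
respectively $n\ge0$. To each generator $G$ we attach a {\em mark}
$\beta(G)\in\ZZ^2$:
$$\beta(x^mP)=\begin{cases}(m,\nu)&m<0,\\(m+k,\nu')&m\ge0,\end{cases}
\qquad
\beta(y^nQ_i)=\begin{cases}(\mu_i,n)&n<0,\\(\mu'_i,n+k)&n\ge0.
\end{cases}$$
The exponents of $y$ in $x^mP$ and the exponents of $x$ in $y^nQ_i$ lie
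in $[0,k)$. Together with (\ref{marks}), this shows that the
coefficient of exponent $\beta(G)$ is $1$ in $G$ and $0$ in every other
generator. Also, $\beta(G)\in\NN^2$ if and only if $G$ is nonnegative.
Hence
\begin{equation}\label{split}
\hO=\cG\oplus\cN,\qquad
\cN=\{g\in\hO:\ g_{\beta(G)}=0\mbox{ for every generator }G\}.
\end{equation}
The component of $g$ in $\cG$ is $\sum g_{\beta(G)}G$, summed over the
nonnegative generators.

For $\alpha\in\NN^2$ we define the linear form
$$\varphi_\alpha(g)=g_\alpha-\sum_GG_\alpha\,g_{\beta(G)} .$$
The sum is over all generators, and has finitely many nonzero terms.
The form $\varphi_\alpha$ vanishes on every generator, and
$\varphi_\alpha(g)=g_\alpha$ for $g\in\cN$.

\begin{lemma}\label{cells}
There is a partition of $\NN^2$ into cells $C_0,\ldots,C_t$, consisting
of the quadrant $C_0=[k,\infty)^2$, one horizontal half-line in each
row $n<k$, one vertical half-line in each column $m<k$, and finitely
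many points, with the following property. For each $i$ there are a
Laurent operator $R_i$ that kills $\cG$ and a polynomial $\lambda_i$
such that
\begin{equation}\label{read}
(R_ig)_\alpha=\lambda_i(\alpha)\,g_\alpha,\qquad
\lambda_i(\alpha)\ne0\qquad(g\in\cN,\ \alpha\in C_i).
\end{equation}
\end{lemma}

\begin{proof}
For $C_0$ we take $\lambda_0(m,n)=\prod_{0\le j<k}(m-j)(n-j)$ and
$R_0=\lambda_0(\theta)$.

Let $\alpha\in\NN^2\setminus C_0$. Write
$\varphi_\alpha(g)=\sum_\beta c_\beta g_\beta$ and put
$W_\alpha=\sum_\beta c_\beta z^{\alpha-\beta}$. Then
\begin{equation}\label{translate}
(W_\alpha g)_{\alpha+\gamma}=\varphi_\alpha(z^{-\gamma}g)
\qquad(\gamma\in\ZZ^2).
\end{equation}
Choose $K\ge2k$ such that all exponents of $x$ and $y$ in $W_\alpha$,
$W_\alpha P$ and the $W_\alpha Q_i$ lie in $[-K,K]$. Put
\begin{equation}\label{lagrange}
\lambda_\alpha(m,n)=
\prod_{\substack{-K\le i\le K\\ i\ne\alpha_1}}(m-i)
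\prod_{\substack{-K\le j\le K\\ j\ne\alpha_2}}(n-j),
\qquad R_\alpha=\lambda_\alpha(\theta)\circ W_\alpha .
\end{equation}

The product $W_\alpha x^mP$ is supported in the rows $-K\le n\le K$.
Its row $\alpha_2$ is zero by (\ref{translate}), because every
horizontal translate of $x^mP$ is a generator. Its other rows are
killed by $\lambda_\alpha(\theta)$. So $R_\alpha(x^mP)=0$, and in the
same way $R_\alpha(y^nQ_i)=0$. The elements of $\cG$ are locally finite
sums of multiples of generators, so $R_\alpha$ kills $\cG$. Moreover,
$R_\alpha$ and $\lambda_\alpha$ satisfy (\ref{read}) at the point
$\alpha$.

Now fix $0\le n<k$ and put $m_0=\deg_xP\ge k$. For $m\ge m_0$, the only
generators that contain $x^my^n$ are nonnegative translates of $P$. So
$$W_{(m,n)}=1-\sum_iP_{(i,n)}\,x^{i-k}y^{n-\nu'}$$
does not depend on $m$. Since $\lambda_{(m_0,n)}(m,n)\ne0$ for large
$m$, the single operator $R_{(m_0,n)}$ satisfies (\ref{read}) on a
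half-line of the row $n$, which we take inside $\{m\ge m_0\}$. The
columns are treated in the same way. Finitely many points $\alpha$
remain, and each is a cell with operator $R_\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
Choose $D$ such that each $(R_ig)_\gamma$ depends only on the $g_\beta$
with $\beta$ at $\ell^1$--distance at most $D$ from $\gamma$.

{\em i)} Put $\gamma_0=0$. Choose $\gamma_1,\ldots,\gamma_t\in\ZZ^2$
successively so that, whenever $j<i$:
\begin{enumerate}
\item[(a)] every point of $C_i+\gamma_i-\gamma_j$ has a coordinate
less than $-D$;
\item[(b)] $|\gamma_i|>|\gamma_j|+D$.
\end{enumerate}
This is possible because one coordinate is constant on $C_i$. We first
take that coordinate of $\gamma_i$ negative enough for (a), and then
the other one large enough for (b).

The Laurent operator $R=\sum_jz^{\gamma_j}R_j$ kills $\cG$. Let
$g\in\cN$ be nonzero. Choose $\alpha$ with $g_\alpha\neq0$ and
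$|\alpha|$ minimal, and let $C_i$ be its cell. We have
$$(Rg)_{\alpha+\gamma_i}=\sum_j(R_jg)_{\alpha+\gamma_i-\gamma_j}.$$
By (a), the terms with $j<i$ involve only coefficients $g_\beta$ with
$\beta\notin\NN^2$. By (b), the terms with $j>i$ involve only
coefficients with $|\beta|<|\alpha|$. So the sum equals
$\lambda_i(\alpha)g_\alpha\ne0$. By (\ref{split}), the kernel of $R$ is
$\cG$. After multiplying $R$ on the left by a monomial and a nonzero
integer, we get a differential operator with coefficients in $\ZZ[x,y]$
and the same kernel.

{\em ii)} We keep only $C_0$, the half-lines in the rows $n\ne\nu'$,
and the half-lines in the columns $m\notin\{\mu'_1,\ldots,\mu'_l\}$.
The series supported on these cells form a subspace $\cN'$ of finite
codimension in $\cN$. Let $\iota$ be the increasing bijection from the
kept rows onto $[0,k-1)$, and let $\iota'$ be the increasing bijection
from the kept columns onto $[0,k-l)$. For a large integer $M$ we use
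the shifts
$$\gamma_0=(-l,-1),\qquad \gamma_i=(M,\iota(n)-n),\qquad
\gamma_i=(\iota'(m)-m,M)$$
for $C_0$, the row $n$ and the column $m$ respectively. The sets
$C_i+\gamma_i$ are disjoint, and their union $\Omega$ is a subset of
$\NN^2$ with finite complement. Put $R'=\sum z^{\gamma_i}R_i$, summed
over the kept cells. It kills $\cG$. For large $M$ it preserves
$\QQ[x,y]$, because the factors $\lambda_i(\theta)$ kill all terms that
would get a negative exponent. So a nonzero integer multiple of $R'$ is
a differential operator with coefficients in $\ZZ[x,y]$.

Let $g\in\cN'$, and let $\alpha$ lie in the kept half-line $C_i$ of the
row $n$. For every other kept cell $C_j$ we have
$(R_jg)_{\alpha+\gamma_i-\gamma_j}=0$. To see this, consider the second
coordinate of $\alpha+\gamma_i-\gamma_j$.
\begin{itemize}
\item For $j=0$ it is $\iota(n)+1\in[1,k)$, where $\lambda_0$ vanishes.
\item For the row $n'\ne n$ it is $n'+\iota(n)-\iota(n')$. This lies in
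$[-2k,2k]$ and differs from $n'$, so $\lambda_j$ vanishes there by
(\ref{lagrange}).
\item For a column it is $\iota(n)-M<-D$.
\end{itemize}
Hence $(R'g)_{\alpha+\gamma_i}=\lambda_i(\alpha)g_\alpha$. The same
holds on the kept vertical half-lines. For $\alpha\in C_0$ and $M$
large, $(R'g)_{\alpha+\gamma_0}$ is $\lambda_0(\alpha)g_\alpha$ plus a
combination of coefficients $g_\beta$ with $|\beta|<|\alpha|$. This
triangular system shows that
$g\mapsto((R'g)_\gamma)_{\gamma\in\Omega}$ is a bijection
$\cN'\to\CC^\Omega$. The statement follows from (\ref{split}).
\end{proof}

\section{Formal solutions associated with a Collatz system}
\label{sec-collatz}

\begin{definition}
A Collatz system consists of an integer $p\ge2$, a set
$J\subset\{1,\ldots,p-1\}$ and, for each $j\in J$, a positive rational
weight $w_j$ and integers $0\le d_j<c_j$ with $c_j\ne p$. Its map is
$$T(pn+j)=c_jn+d_j\qquad(j\in J,\ n\in\NN).$$
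A number $N\in\NN$ is terminal if its residue modulo $p$ is not in $J$.
The system is terminating if the orbit of every $N\in\NN$ reaches a
terminal number.
\end{definition}

Fix a terminating system and a terminal number $N_*$. The equations
\begin{equation}\label{recursion}
\begin{aligned}
v(pn+j)&=w_j\,v(c_jn+d_j)&&(j\in J,\ n\in\NN),\\
v(N)&=\delta_{N,N_*}&&(N\mbox{ terminal})
\end{aligned}
\end{equation}
have exactly one solution $v:\NN\to\CC$. Its value at $N$ is the
product of the weights along the orbit of $N$ if this orbit ends at
$N_*$, and is $0$ otherwise. By induction on the length of the orbit,
existence and uniqueness persist when arbitrary constants are added to
the right hand sides.

\begin{proposition}\label{encoding}
For every terminating Collatz system there are positive integers $A,C$
and differential operators $L,L'$ with coefficients in $\ZZ[x,y]$ such
that:
\begin{enumerate}
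\item[i)] $L$ is injective on $\hO$, and $L'$ has kernel and cokernel
of finite dimension on $\hO$.
\item[ii)] For each terminal $N_*$ there is $u\in\hO$ such that $Lu$
and $L'u$ belong to $\ZZ[x,y]$ and can be computed from $N_*$. Each
coefficient of $u$ is a sum of values of the solution $v$ of
(\ref{recursion}), and
\begin{equation}\label{compare}
0\le u_\alpha\le C\max_{N\le A(|\alpha|+1)}v(N),\qquad
v(N)\le\|u\|_{\lfloor N/A\rfloor+A}\quad(N\ge A).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cA$ be a finite set of positive integers, of even cardinality
$\rho$, that contains $p$ and all the $c_j$. Put
$$A=\max\cA,\quad h=1+\sum_{a\in\cA}a,\quad
B=\prod_{a\in\cA}(x^a-y),\quad B_a=\frac{B}{x^a-y}.$$
We take one unknown series $V\in\CC[[x]]$, and one unknown series
$H_{c,d}\in\CC[[y]]$ for each $c\in\cA\setminus\{p\}$ and $0\le d<c$.
We also list the $H_{c,d}$ as $H_1,\ldots,H_l$, and we put $k=(2l+1)h$.
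Define
\begin{align*}
E_c&=V(x)-\sum_{0\le d<c}x^dH_{c,d}(y)\qquad(c\in\cA,\ c\ne p),\\
E_p&=V(x)-\sum_{j\in J}w_jx^jH_{c_j,d_j}(y),\\
S&=(y^h+x^ky^{2h})V(x)+\sum_{i=1}^l
\bigl(x^{(2i-1)h}+x^{2ih}y^k\bigr)H_i(y).
\end{align*}
Collecting the coefficients of the unknowns defines polynomials
$P,Q_1,\ldots,Q_l$ by
$$\Gamma(V,H):=\sum_{a\in\cA}B_aE_a+BS=PV+\sum_iQ_iH_i .$$

The polynomial $B$ is monic of degree $\rho<h$ in $y$, and monic of
degree $h-1$ in $x$. The sum $\sum B_aE_a$ contributes terms of degree
less than $h$ in $y$ to $P$, and terms of degree less than $h$ in $x$
to the $Q_i$. Therefore $\deg_yP<k$, $\deg_xQ_i<k$, and (\ref{marks})
holds with
$$\nu=h+\rho,\quad\nu'=2h+\rho,\quad\mu_i=2ih-1,\quad
\mu'_i=(2i+1)h-1 .$$
The image of $\Gamma$ is the space $\cG$. We take $R,R'$ from
Proposition \ref{kernel} and put
$$L=R\circ B,\qquad L'=R'\circ B .$$

{\em i)} Consider the restriction map
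$$\pi:\hO\to\CC[[x]]^{\cA},\qquad\pi(g)=(g(x,x^a))_{a\in\cA}.$$
Its kernel is $B\hO$. The component $a$ of $\pi(\Gamma(V,H))$ is
$B_a(x,x^a)E_a(x,x^a)$, and $B_a(x,x^a)$ is a nonzero polynomial.

The map $(V,H)\mapsto(E_a(x,x^a))_{a\in\cA}$ is bijective. Indeed,
write $V=\sum v(N)x^N$. Prescribing $E_c(x,x^c)$, for $c\ne p$, says
that the coefficient of $y^n$ in $H_{c,d}$ is $v(cn+d)$ plus a given
constant. Prescribing $E_p(x,x^p)$ then gives the system
(\ref{recursion}) with given constants added, which has exactly one
solution.

It follows that $\pi$ is injective on $\cG$ and that $\pi(\cG)$ has
finite codimension in $\CC[[x]]^\cA$. Thus $\cG\cap B\hO=0$, and
$\cG+B\hO$ has finite codimension in $\hO$. In other words,
multiplication by $B$ is an injection $\hO\to\hO/\cG$ with cokernel of
finite dimension. Now Proposition \ref{kernel} gives {\em i)}.

{\em ii)} Write $N_*=pn_*+j_*$ with $0\le j_*<p$. Let $v$ solve
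(\ref{recursion}), and take
$$V=\sum_Nv(N)x^N,\qquad H_{c,d}=\sum_nv(cn+d)y^n .$$
For $a\in\cA$ put $U_a=\sum_{m,n\ge0}v(m+a(n+1))x^my^n$. Dividing each
$x^{an}-y^n$ by $x^a-y$ gives
$$(x^a-y)U_a=V(x)-\sum_{0\le d<a}\ \sum_{n\ge0}v(an+d)x^dy^n .$$
The right hand side is $E_a$ if $a\ne p$. By (\ref{recursion}), it is
$E_p-x^{j_*}y^{n_*}$ if $a=p$. So the series $u=\sum_{a\in\cA}U_a+S$
satisfies
\begin{equation}\label{Bu}
Bu=\Gamma(V,H)-B_p\,x^{j_*}y^{n_*}.
\end{equation}
Hence $Lu=-R(B_px^{j_*}y^{n_*})$ and $L'u=-R'(B_px^{j_*}y^{n_*})$.

Each $u_\alpha$ is a sum of at most $C=\rho+2l+2$ nonnegative numbers
$v(N)$, all with $N\le A(|\alpha|+1)$. Conversely, every $N\ge A$ can
be written as $m+A(n+1)$ with $0\le m<A$ and $n\ge0$. Then
$v(N)\le u_{(m,n)}$ and $m+n\le\lfloor N/A\rfloor+A$. This proves
(\ref{compare}).
\end{proof}

From (\ref{index}) and (\ref{compare}) we get the following.

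\begin{corollary}\label{transfer}
In Proposition \ref{encoding} we have
$$s(u)=1+A\,\limsup_{N\to\infty}\frac{\log\max(1,v(N))}{N\log N}.$$
\end{corollary}

\section{Description of the Gevrey indices}\label{sec-indices}

Let $(\mathcal W_i)_{i\in\NN}$ be the standard enumeration of the
recursively enumerable sets.

\begin{theorem}\label{main}
There is a linear differential operator $L$ with coefficients in
$\ZZ[x,y]$, injective on $\CC[[x,y]]$, with the following properties.
\begin{enumerate}
\item[i)] The set of Gevrey indices of the series $u$ with
$Lu\in\ZZ[x,y]$ is $\cS$.
\item[ii)] There is a computable sequence $f_i\in\ZZ[x,y]$ such that
each equation $Lu=f_i$ has a formal solution. This solution converges
if $\mathcal W_i$ is finite, and is not Gevrey of any order if
$\mathcal W_i$ is infinite.
\item[iii)] Some divergent series $u$ with $Lu\in\ZZ[x,y]$ is Gevrey of
every order $s>1$.
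\end{enumerate}
All these examples can be taken with coefficients in $\NN$. They are
also sent into $\ZZ[x,y]$ by one operator $L'$, with coefficients in
$\ZZ[x,y]$, whose kernel and cokernel on $\CC[[x,y]]$ have finite
dimension.
\end{theorem}

\begin{theorem}\label{growth}
Let $b:\NN\to\NN$ be computable and let $\ell$ be a prime. Each of the
following occurs for the only formal solution of some equation $Lu=f$
with coefficients and right hand side in $\ZZ[x,y]$.
\begin{enumerate}
\item[i)] The coefficients of $u$ lie in $\NN$, and $\|u\|_n\ge b(n)$
for all large $n$.
\item[ii)] The coefficients of $u$ are bounded rational numbers, and
$\max_{|\alpha|\le n}|u_\alpha|_\ell\ge b(n)$ for all large $n$. Here
$|\cdot|_\ell$ is the $\ell$--adic absolute value.
\end{enumerate}
\end{theorem}

\subsection{Construction of terminating Collatz systems}

We use the encoding of register machines by prime powers
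(\cite{Minsky}, \cite{Conway}). Every integer contributes a coefficient
to $u$. So we have to control the machine from every configuration,
including those that no proper computation reaches.

\begin{lemma}\label{machine}
Let $r:\NN^2\to\NN\setminus\{0\}$ be computable, and let $w$ be a
positive rational number. There are a terminating Collatz system, with
weights in $\{1,w\}$, and a computable sequence of terminal numbers
$N_e$, such that the solution $v_e$ of (\ref{recursion}) for $N_*=N_e$
has the following properties.
\begin{enumerate}
\item[i)] $v_e(3\cdot2^n5^e)=w^{r(e,n)}$ for all $n\in\NN$.
\item[ii)] If $v_e(N)\neq0$, then either $v_e(N)=w^t$ with
$0\le t\le\log_2N$, or $v_e(N)=w^{r(e,n)}$ for some $n$ with
$3\cdot2^n5^e\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
A register machine has finitely many registers, which hold natural
numbers, and finitely many states, one of which is the halting state.
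In any other state it checks which registers are zero. According to the
result, it adds $-1$, $0$ or $1$ to each register, keeping all of them
nonnegative, and passes to a prescribed state. To {\em clear} a
register is to decrease it until it is zero. To {\em move} it to some
other registers is to clear it while increasing each of those registers
at the same steps. Both operations end from any configuration.

Fix a program that computes $r$. Put $F(e,n,t)=r(e,n)$ if this program
stops on $(e,n)$ within $t$ steps and $r(e,n)\le t$. Put $F(e,n,t)=0$
otherwise. The function $F$ is primitive recursive. By the theorem of
Meyer and Ritchie \cite{MR}, every such function is computed by a
program built from the assignments $Y:=0$, $Y:=Y+1$ and $Y:=Y'$ by
concatenation and by loops of the form ``repeat $Y$ times''.

We turn this program for $F$ into a register machine. A copy is made by
clearing and moving, with an auxiliary register. Each loop has its own
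counter, which is loaded on entry, decreased once in each pass, and not
touched by the body of the loop. By induction on the structure of the
program, this machine reaches its exit from every state and for all
register contents. We call its registers the {\em work registers}, and
we denote its output register by $Z$.

We add six registers $X,X',E,E',Y,Y'$ and consider the following
machine.
\begin{enumerate}
\item[1.] Increase $Y$ by $1$. This single step is the {\em initial
state}.
\item[2.] Move $X'$ to $X$, $E'$ to $E$ and $Y'$ to $Y$, and clear the
work registers. Move $X$ to $X'$ and to an input register, then move
$X'$ back to $X$. Do the same with $E,E'$ and with $Y,Y'$. Compute
$Z=F(E,X,Y)$ in the work registers.
\item[3.] If $Z=0$, go to 1.
\item[4.] While $Z>0$ and $Y>0$, decrease both by $1$. We call these
steps {\em paid}.
\item[5.] Move $E'$ to $E$, clear all registers except $E$, and halt.
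\end{enumerate}

Start from any configuration, and let $n,e,t$ be the initial values of
$X+X'$, $E+E'$ and $Y+Y'$. The sum $E+E'$ never changes, and $X+X'$
changes only in stage 5. The sum $Y+Y'$ increases only in the initial
state, and decreases only in stages 4 and 5.

Suppose first that the run meets the initial state, possibly at its
start. From then on it computes $F(e,n,Y)$ correctly for increasing
values of $Y$, until the result is nonzero. It enters stage 4 with
$Z=r(e,n)\le Y$, and halts after exactly $r(e,n)$ paid steps. Suppose
next that the run never meets the initial state. Then it goes through
the remaining stages once, and halts after at most $t$ paid steps. In
both cases it ends with $E=e$ and all other registers zero.

Assign distinct primes to the registers and the states. We give $2$ to
$X$, $3$ to the initial state, $5$ to $E$, and primes $\ge7$ to all the
others. The {\em code} of a configuration is the prime of its state
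times the product of the register primes raised to the contents of the
registers. With $n,e,t$ as above, the code is at least $3\cdot2^n5^e$
and at least $2^t$.

Let $p$ be the product of the register primes and of the squares of the
state primes. Call $N$ {\em active} if exactly one state prime divides
$N$, its square does not, and the corresponding state is not the
halting state. This condition depends only on $N$ modulo $p$, and $0$
is not active. Let $J$ be the set of active $j<p$.

An active number is a code times an integer prime to $p$. One step of
the machine multiplies the code by a positive rational $q_j$, which
depends only on the residue $j$ of the number. We have $q_j\ne1$,
because the machine always halts. The denominator of $q_j$ divides $p$
and $j$. So $c_j=pq_j$ and $d_j=jq_j$ are integers with $0\le d_j<c_j$
and $c_j\ne p$, and $T(N)=q_jN$. Put $w_j=w$ for the paid steps and
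$w_j=1$ for the others. This Collatz system is terminating.

Let $N_e$ be $5^e$ times the prime of the halting state. The orbit of
$N$ ends at $N_e$ if and only if $N$ is the code of a configuration
with $E+E'=e$. Both statements now follow from the description of the
runs.
\end{proof}

\subsection{Computation of the indices and of the growth}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an effective enumeration of the programs that print a finite or
infinite list of nonnegative rationals, at most one at each step. Let
$\sigma(e,n)$ be the last number printed by program $e$ during its
first $n$ steps, or $0$ if there is none. The function $\sigma$ is
computable and defined everywhere. If program $e$ prints an infinite
sequence $(q_m)$, then $\limsup_n\sigma(e,n)=\limsup_mq_m$.

We apply Lemma \ref{machine} with $w=2$ and
$$r(e,n)=1+\lfloor5^e\,n\,2^n\sigma(e,n)\rfloor ,$$
and then Proposition \ref{encoding}. This gives $L$, $L'$ and $A$,
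which do not depend on $e$. It also gives series $u^{[e]}$, with
coefficients in $\NN$, such that $Lu^{[e]}$ and $L'u^{[e]}$ are integer
polynomials computable from $e$.

We claim that
\begin{equation}\label{formula}
s(u^{[e]})=1+\frac A3\,\limsup_{n\to\infty}\sigma(e,n).
\end{equation}
Put $M_n=3\cdot2^n5^e$. The values $v_e(N)\le N$ do not contribute to
the upper limit in Corollary \ref{transfer}. Neither do the values
$2^{r(e,n)}$ with $n$ in a fixed finite set. By Lemma \ref{machine},
any other value is $2^{r(e,n)}$ for some $n$ with $M_n\le N$, and this
value is also taken at $M_n$. So the upper limit equals
$$\limsup_{n\to\infty}\frac{r(e,n)\log2}{M_n\log M_n}
=\frac13\,\limsup_{n\to\infty}\sigma(e,n),$$
which proves (\ref{formula}).

{\em i)} All the indices lie in $\cS$ by Proposition \ref{necessary}.
Conversely, let $s-1=\limsup q_m$ for a computable sequence of
nonnegative rationals. Let $e$ be a program that prints the numbers
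$3q_m/A$. Then $s(u^{[e]})=s$ by (\ref{formula}).

{\em ii)} From $i$ we can compute a program $e$ whose $m$--th output is
$m$ if a new element enters $\mathcal W_i$ at stage $m$, and is $0$
otherwise. Put $f_i=Lu^{[e]}$. If $\mathcal W_i$ is infinite, then
$s(u^{[e]})=\infty$ by (\ref{formula}). If $\mathcal W_i$ is finite,
then $r(e,n)=1$ for large $n$, so $v_e(N)=O(N)$ by Lemma \ref{machine}.
By (\ref{compare}), $u^{[e]}$ then converges on the open unit bidisc.

{\em iii)} Let program $e$ print $1/\lceil\sqrt m\,\rceil$ for
$m=1,2,\ldots$ By (\ref{formula}) we have $s(u^{[e]})=1$. For large $n$
we also have $\sigma(e,n)\ge1/\lceil\sqrt n\,\rceil$, so
$(\log v_e(M_n))/M_n\to\infty$. By (\ref{compare}), $u^{[e]}$ diverges.
\end{proof}

\begin{corollary}\label{undecidable}
Let $L$ be the operator of Theorem \ref{main}. Given $f\in\ZZ[x,y]$ for
which $Lu=f$ has a formal solution, the problem of deciding whether
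this solution converges is $\Sigma^0_2$--complete. In particular, no
algorithm with an oracle for the halting problem solves it.
\end{corollary}

\begin{proof}
By Proposition \ref{necessary}, $u_\alpha$ is computable from $f$ and
$\alpha$. So convergence is the $\Sigma^0_2$ condition
$\exists C\,\forall\alpha\ |u_\alpha|\le C^{|\alpha|+1}$. The set of
those $i$ for which $\mathcal W_i$ is finite is $\Sigma^0_2$--complete
\cite[Ch.~IV]{Soare}, and Theorem \ref{main} {\em ii)} reduces it to
the convergence problem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Put $m_n=3\cdot2^n+n$ and $r(e,n)=1+\max_{m\le m_{n+1}}b(m)$. We apply
Lemma \ref{machine} and Proposition \ref{encoding} with $e=0$.

{\em i)} Take $w=2$. For large $n$ and $m_n\le m<m_{n+1}$, inequality
(\ref{compare}) gives
$$\|u\|_m\ge v_0(3\cdot2^n)=2^{r(0,n)}\ge b(m).$$

{\em ii)} Take $w=1/\ell$. Then $0\le v_0\le1$, so the coefficients of
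$u$ are bounded. By (\ref{marks}) and (\ref{Bu}), $v_0(N)$ is the
coefficient of $x^{N+k}y^{\nu'}$ in $Bu$. Since $B$ has integer
coefficients, some $u_\alpha$ with $|\alpha|\le3\cdot2^n+k+\nu'$
satisfies $|u_\alpha|_\ell\ge\ell^{\,r(0,n)}$. We conclude as in
{\em i)}.
\end{proof}

\section*{Conclusions}

1) Proposition \ref{necessary} and Theorem \ref{main} show that $\cS$
is exactly the set of Gevrey indices of unique formal solutions of
linear equations with integer polynomial coefficients and right hand
sides. Allowing more variables, or several equations, adds no further
index. By Ramis's theorem, the number of variables cannot be lowered to
one. Finiteness of the set of indices, their rationality and the fact
that they are attained all fail in two variables. They fail even for an
operator which, like an ordinary differential operator, has kernel and
cokernel of finite dimension on formal series.

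2) The coefficients of a unique formal solution always have a
computable bound, and by Theorem \ref{growth} no computable function
bounds the eventual growth of all of them. Y.~Sibuya and S.~Sperber
\cite{SS} proved that a series with algebraic coefficients that
satisfies an algebraic ordinary differential equation has positive
$\ell$--adic radius of convergence. Theorem \ref{growth} {\em ii)}
shows that this does not extend to unique formal solutions in two
variables.

3) Two questions are not settled here. First, $L$ is injective and $L'$
has finite index, but we have not obtained a bijective operator with
the properties of Theorem \ref{main}. Second, the construction needs
two variables. It does not tell whether convergence is decidable for
formal solutions of algebraic ordinary differential equations.

\end{document}
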